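\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The factorization rank of complexity functions and the place of Tsallis divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measure of complexity, factorization, sufficiency, Tsallis divergence}

\begin{abstract}
Tops\o e proved that a complexity function with an analytic convex generator splits into an escort function and a surprise factor only in the Tsallis case. We dispense with the generator and admit any number of product terms, with factors that may depend on entire distributions. For measurable divergences that are invariant under sufficient statistics we obtain a dichotomy. Either the divergence is a polynomial in Hellinger integrals and their derivatives, and the number of terms needed on $n$ letters is $wn^d/d!+O(n^{d-1})$ for positive integers $d$ and $w$, or that number is exponentially large for infinitely many $n$. The Tsallis divergences are exactly the case $d=w=1$. This last characterization needs no regularity at all.
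\end{abstract}
\maketitle

\section{Complexity and rank}

This note is concerned with the following question: \textit{which measures of complexity can be separated into quantities belonging to the system and quantities belonging to the observer, and how many such quantities are needed?}

We use the game-theoretical setting of Tops\o e \cite{T04,T05}. Let $\Gamma_n$ be the set of strictly positive probability distributions on the alphabet $\{1,\dots,n\}$. Nature chooses $P=(p_i)$ and the physicist chooses $Q=(q_i)$. A \textit{complexity function} assigns a real number $\Phi(P\Vert Q)$ to each pair on a common alphabet, subject to the axiom that $\Phi(P\Vert Q)>\Phi(P\Vert P)$ for $Q\neq P$. Its \textit{entropy} and \textit{divergence} are
\[
S(P)=\Phi(P\Vert P),\qquad D(P\Vert Q)=\Phi(P\Vert Q)-S(P).
\]
Unless we say otherwise, $\Phi$ is given on all finite alphabets. A divergence has \textit{Csisz\'ar form} if it equals
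\[
D_f(P\Vert Q)=\sum_i q_if(p_i/q_i)
\]
for some real function $f$ on $(0,\infty)$. Examples are the \textit{Tsallis divergences}, which we normalize as
\[
T_\alpha(P\Vert Q)=\frac{1}{\alpha(\alpha-1)}\Big(\sum_i p_i^\alpha q_i^{1-\alpha}-1\Big),\qquad \alpha\in\mathbb R,
\]
with the limits $T_1=\sum p_i\ln(p_i/q_i)$ and $T_0=\sum q_i\ln(q_i/p_i)$.

The theorem of \cite{T05} concerns $D=D_f$ and $S=-\sum f(p_i)$, where $f$ is analytic and strictly convex, $f(0)=f(1)=0$ and $f'(1)=1$. It states that $\Phi=\sum_i\xi(p_i)\zeta(q_i)$, with an analytic escort function $\xi$ and surprise factor $\zeta$, only in the case of Tsallis entropy \cite{Tsallis}. We consider all factorizations
\begin{equation}\label{fact}
\Phi(P\Vert Q)=\sum_{l=1}^{r}\xi_l(P)\,\zeta_l(Q),\qquad P,Q\in\Gamma_n ,
\end{equation}
where $\xi_l$ and $\zeta_l$ are arbitrary functions on $\Gamma_n$. The least possible $r$, perhaps infinite, is the \textit{rank} $r_n(\Phi)$. A factorization in the sense of \cite{T05} gives $r_n(\Phi)\le n$.

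The rank of any function of two arguments is defined in the same way. It equals the dimension of the span of the columns, and also the supremum of the ranks of the finite submatrices. It is subadditive and submultiplicative. It does not increase under pointwise limits, or under linear operations on one argument. In particular $|r_n(\Phi)-r_n(D)|\le1$.

In place of a generator we assume only that $D$ is \textit{invariant}. This means that $D$ is unchanged when the letters are permuted, and when a letter with probabilities $(p,q)$ is split into letters with probabilities $(tp,tq)$ and $((1-t)p,(1-t)q)$, $0<t<1$. This is invariance under sufficient statistics. It holds for every $D_f$, and for every \textit{monotone} divergence, that is, every divergence satisfying the data processing inequality.

Theorem~\ref{main} shows that, among measurable invariant divergences, those of subexponential rank are exactly the polynomials in the quantities
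\begin{equation}\label{H}
H_{z,j}(P\Vert Q)=\sum_i p_i^zq_i^{1-z}\ln^j(p_i/q_i),\qquad z\in\mathbb C,\quad j=0,1,2,\dots,
\end{equation}
and it determines their rank asymptotically. Theorem~\ref{low} identifies the lowest ranks and contains the characterization in \cite{T05}.

Earlier characterizations of this kind prescribe the form of the divergence. Pardo and Vajda \cite{PV} derived the Csisz\'ar form from data processing for divergences that are sums over letters. Amari \cite{Amari} showed that, on positive measures, the $\alpha$-divergences are the only ones of both Csisz\'ar and Bregman type. Cruz, Calmon and Yu \cite{CCY} recently found all Csisz\'ar divergences that tensorize. The closest result is that of Jiao, Courtade, No, Venkat and Weissman \cite{Jiao}: on $n\ge3$ letters, an invariant Bregman divergence is a multiple of $T_1$, whether or not it is a sum over letters. A Bregman divergence is a special factorization with at most $n+1$ terms, in which $n$ of the factors $\xi_l(P)$ are the $p_i$ themselves. We restrict neither the factors nor their number. Unlike \cite{Jiao}, our general results use all alphabets at once, and an example will show that a single alphabet is not enough.

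Two ideas are borrowed. One is to view a divergence as a function of the law of the likelihood ratio, cf.\ \cite{MPST,CCY}. The other is that small representations of symmetric groups have low degree, cf.\ \cite{CEF}; we prove the simple form of this that we need.

\section{Exchanges and degree}

In the derivations of this section and the next, $D$ is any invariant real function, and $r_n=r_n(D)$. Splitting the last letter in halves shows that $r_n\le r_{n+1}$.

All measures below are finitely supported on $(0,\infty)$. Put $[p,q]=q\,\delta_{p/q}$, a measure with mass $q$ and first moment $p$. The law of the likelihood ratio,
\[
\mu_{P,Q}=\sum_i[p_i,q_i],
\]
ranges over the convex set $\mathcal C$ of probability measures with mean $1$. Invariance says precisely that $D(P\Vert Q)=F(\mu_{P,Q})$ for some function $F$ on $\mathcal C$.

An \textit{exchange} replaces a part $[p,q]+[p',q']$ of a positive measure by $[p,q']+[p',q]$. It describes the transposition of two entries of $Q$ while $P$ stays fixed. Exchanges can be reversed, and scaled by positive factors.

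Let $M$ be the space of signed measures with mass and first moment zero, and put
\[
\sigma_c(p,q)=[p,q]+[c,c]-[p,c]-[c,q],\qquad \sigma=\sigma_1 .
\]
Every real multiple of $\sigma(p,q)$ is the change caused by an exchange. Direct expansion gives
\begin{equation}\label{eps}
\varepsilon_x:=\delta_x-(2-x)\delta_1-(x-1)\delta_2=x\,\sigma(2,1/x)-2\,\sigma(x,1/2).
\end{equation}
Here $\varepsilon_1=\varepsilon_2=0$, and $\nu=\sum_x\nu(\{x\})\,\varepsilon_x$ for every $\nu\in M$.

\medskip
\textit{Exchanges connect $\mathcal C$.} Let $\mu,\mu'\in\mathcal C$ be supported in a set $X$ with $m$ points. We claim that a finite chain of exchanges leads from $\mu$ to $\mu'$, with all intermediate measures supported in one set $Y$ of at most $6m+6$ points.

Put $Z=X\cup2X\cup\{1,2\}$. By \eqref{eps}, $\mu'-\mu=\sum_l(\omega_l'-\omega_l)$ for finitely many exchanges $\omega_l\to\omega_l'$ between positive measures on $Z$. Let $x_0$ be an atom of $\mu$. For $z\in Z$ and small $t>0$, the measure $[tx_0,t]+[tz,tz/x_0]$ is a small multiple of $\delta_{x_0}$, and exchanging it creates atoms at $z$ and $x_0^2/z$. In this way we can turn $\mu/2$ into a measure $\kappa$ that charges every point of $Z$. Thus $\mu$ becomes $\kappa+\mu/2$.

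Choose an integer $L$ with $\kappa\ge(2L)^{-1}\sum_l\omega_l$. For any $\gamma\ge0$, the exchanges $\omega_l\to\omega_l'$, scaled by $1/(2L)$, can be applied one after another to $\kappa+\gamma$. Together they add $(\mu'-\mu)/(2L)$. Starting from $\gamma=\mu/2$, we may do this $L$ times, because $\gamma$ stays on the segment from $\mu/2$ to $\mu'/2$. We arrive at $\kappa+\mu'/2$, and undoing the creation of $\kappa$ gives $(\mu+\mu')/2$.

The same midpoint is reached from $\mu'$, using an atom $x_0'$ of $\mu'$. This proves the claim, with $Y=Z\cup(x_0^2/Z)\cup(x_0'^2/Z)$.

\medskip
\textit{A non-zero difference forces large rank.} Put $\phi(t)=F((1-t)\mu+t\mu')$ and $\Delta_h\phi(t)=\phi(t+h)-\phi(t)$. Suppose that, for some $k\ge1$,
\begin{equation}\label{diff}
\Delta_h^k\phi(t)\ne0\quad\text{for some }t\ge0,\ h>0\text{ with }kh<1,\ t+kh\le1 .
\end{equation}
We show that then
\begin{equation}\label{bound}
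r_{6m+6+2N}\ge\binom Nk\qquad\text{for all }N\ge k .
\end{equation}

The positive measure $\mu_0=(1-t-kh)\mu+t\mu'$ is non-zero. The quantity in \eqref{diff} is the mixed difference of $F(\mu_0+h\gamma_1+\dots+h\gamma_k)$ in which each $\gamma_j$ passes from $\mu$ to $\mu'$. Telescoping along the chain in each variable, we find a non-zero mixed difference in which each $\gamma_j$ undergoes a single exchange.

Let the letters $2j-1$ and $2j$ carry the two pieces exchanged in $h\gamma_j$. The rest of the measure is non-zero and is carried by at most $|Y|$ further letters. Split one of these into $2(N-k)+1$ equal letters. We obtain $P,Q\in\Gamma_n$ with $n\le|Y|+2N$, and disjoint transpositions $\tau_1,\dots,\tau_N$, such that $\tau_jQ=Q$ for $j>k$ and the function
\[
v=\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}D(\,\cdot\,\Vert\tau_JQ),\qquad \tau_J=\prod_{j\in J}\tau_j,
\]
does not vanish at $P$.

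The span $V$ of the functions $D(\,\cdot\,\Vert Q')$, $Q'\in\Gamma_n$, has dimension $r_n$. By invariance it is stable under permutations of the letters. Moreover, $v\circ\tau_j=-v$ for $j\le k$ and $v\circ\tau_j=v$ for $j>k$. Permuting the $N$ pairs of letters, we get $\binom Nk$ common eigenvectors of the $\tau_j$ in $V$ with different patterns of eigenvalues. They are linearly independent, and \eqref{bound} follows.

\medskip
\textit{The degree.} Let $X$ be a finite set containing $X_0=\{\frac12,1,2\}$. The measures in $\mathcal C$ supported in $X$ form a convex set $\mathcal C_X$ with non-empty interior in the affine space $\delta_1+\operatorname{span}\{\varepsilon_x:x\in X\}$. Let $d_X$ be the degree of $F$ as a polynomial on $\mathcal C_X$, with $d_X=\infty$ if it is not a polynomial.

If $F$ is a polynomial of degree below $k$ on every segment in $\mathcal C_X$, then $d_X<k$. Indeed, Lagrange interpolation in each coordinate shows that $F$ agrees with a polynomial on an interior box. Restriction to the segments issuing from the centre of the box then bounds its degree and extends the agreement to $\mathcal C_X$.

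Now assume that $D$ is Borel measurable on each $\Gamma_n\times\Gamma_n$. Then $\phi$ is measurable, since for $0<t<1$ it is a value of $D$ at a pair depending continuously on $t$. A measurable function on an open interval whose $k$th differences all vanish is a polynomial of degree below $k$; see \cite{Cies} and \cite[Ch.~15]{Kuczma}. So if \eqref{diff} fails, $\phi$ is such a polynomial on $(0,1)$, and the vanishing differences extend this to the endpoints. Consequently, $d_X\ge k$ implies \eqref{bound} with $m=|X|$.

Suppose that the $d_X$ are not bounded. Then, for infinitely many $k$, there is a set $X$ with $d_X\ge k$ and $|X|\le k+3$. This is clear if some $d_X$ is infinite. Otherwise, when $d_X=k$, choose a monomial of degree $k$ occurring in $F$, using the coefficients of the $\varepsilon_x$ as coordinates. Keep only $X_0$ and the at most $k$ points that this monomial involves.

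For these $k$ we have $r_{6k+24+2N}\ge\binom Nk$ for all $N\ge k$. Letting $N\to\infty$ with $k$ fixed, and on the other hand taking $N=2k$, we get
\begin{equation}\label{large}
r_n/n^j\to\infty\ \text{ for every }j,\qquad \limsup_{n\to\infty}r_n^{1/n}\ge2^{1/5}.
\end{equation}

\section{Factorization}

We continue to assume that $D$ is Borel. If some $r_n$ is infinite, \eqref{large} holds trivially. It remains to study the case where all $r_n$ are finite and $d=\max_Xd_X$ is finite. We suppose that $d\ge1$, since otherwise $D$ is constant.

The polynomials on the sets $\mathcal C_X$ are compatible, and so they extend $F$ to $\delta_1+M$. The difference $\Delta_{\nu_1}\cdots\Delta_{\nu_d}F$ is a constant, which is a non-zero symmetric multilinear function of $\nu_1,\dots,\nu_d\in M$. Put
\[
K(x_1,\dots,x_d)=\frac1{d!}\Delta_{\varepsilon_{x_1}}\cdots\Delta_{\varepsilon_{x_d}}F,\qquad F_d(\mu)=\int K\,d\mu^{\otimes d}.
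\]
Then $K$ vanishes when an argument is $1$ or $2$,
\begin{equation}\label{top}
\Delta_{\nu_1}\cdots\Delta_{\nu_d}F=d!\int K\,d\nu_1\cdots d\nu_d ,
\end{equation}
and $F-F_d$ has degree below $d$.

The function $K$ is Borel. To see this, fix $\mu_*\in\mathcal C$ with support $X_0$. On a bounded set, and for small $h>0$, $d!\,h^dK$ is an alternating sum of the values $F(\mu_*+h\sum_{j\in J}\varepsilon_{x_j})$. These are values of $D$ at pairs depending continuously on the $x_j$.

For $\mathbf p,\mathbf q\in(0,\infty)^d$ and $c>0$, define
\begin{align*}
g(\mathbf p,\mathbf q)&=q_1\cdots q_d\,K(p_1/q_1,\dots,p_d/q_d),\\
g_c(\mathbf p,\mathbf q)&=\int K\,d\sigma_c(p_1,q_1)\cdots d\sigma_c(p_d,q_d).
\end{align*}
Thus $g_c$ vanishes when any of its $2d$ arguments equals $c$, and $g_c(c\mathbf p,c\mathbf q)=c^dg_1(\mathbf p,\mathbf q)$. Let $w$ be the rank of $g_1$. By \eqref{eps}, $w\ge1$.

Given finitely many $\mathbf p$ and $\mathbf q$, take $c$ small and form
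\[
P=(cp_1,c,\dots,cp_d,c,*),\qquad Q=(cq_1,c,\dots,cq_d,c,*),
\]
where the last letter receives the remaining probability. If $\tau_j$ transposes the letters $2j-1$ and $2j$, then \eqref{top} gives
\[
\sum_{J\subseteq\{1,\dots,d\}}(-1)^{|J|}D(P\Vert\tau_JQ)=d!\,c^dg_1(\mathbf p,\mathbf q).
\]
Hence $w\le r_{2d+1}<\infty$.

\medskip
\textit{The form of $D$.} We use the classical solution of Levi-Civita's equation, cf.\ \cite{Engert}: a Borel function $u$ on $(0,\infty)$ whose dilates span a finite-dimensional space is a finite linear combination of functions $x^z\ln^jx$. (The dilations act on that space as a measurable matrix group $s\mapsto\pi(s)$. Such a group has the form $\pi(s)=s^A$, and $u(s)=(\pi(s)u)(1)$.)

Write $\mathbf p=(p,\mathbf p')$ and $\mathbf q=(q,\mathbf q')$, and put
\[
u(x)=u(x;\mathbf p',\mathbf q')=\int K(x,\,\cdot\,)\,d\sigma(p_2,q_2)\cdots d\sigma(p_d,q_d).
\]
Then
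\begin{equation}\label{psi}
g_1(\mathbf p,\mathbf q)=\psi_u(p,q),\quad\text{where}\quad \psi_u(p,q):=q\,u(p/q)+u(1)-u(p)-q\,u(1/q).
\end{equation}
For fixed $\mathbf p'$ and $\mathbf q'$, the function $q\,u(p/q)$ therefore has rank at most $w+2$. So the dilates of $u$ span a finite-dimensional space, and in particular $u$ is smooth. Differentiation gives
\begin{equation}\label{mixed}
\partial_p\partial_q\,g_1=-pq^{-2}\,u''(p/q;\mathbf p',\mathbf q').
\end{equation}
It follows that the functions $(x,\mathbf p')\mapsto u''(x/q;\mathbf p',\mathbf q')$, indexed by $(q,\mathbf q')$, span a space of dimension at most $w$. This space is stable under dilation of $x$, and hence under $x\partial_x$. By the Cayley--Hamilton theorem, one non-zero real polynomial $\chi$ satisfies $\chi(x\partial_x)u''=0$ for all $\mathbf p'$ and $\mathbf q'$.

Let $E$ be the finite-dimensional space of all real solutions $u$ of this Euler equation. Its elements are combinations of functions $x^z\ln^jx$. By \eqref{eps}, each section $K(\,\cdot\,,x_2,\dots,x_d)$ is a linear combination of the functions $u(\,\cdot\,;\mathbf p',\mathbf q')$, and so lies in $E$. By symmetry the same holds in each variable, whence $K\in E^{\otimes d}$. Thus $g$ has finite rank, and $F_d$ is a polynomial of degree $d$ in the quantities \eqref{H}.

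Each $H_{z,j}$ has rank at most $(j+1)n$, so a polynomial of degree $k$ in them has rank $O(n^k)$. Therefore $F-F_d$ again defines a Borel invariant function of finite rank on every alphabet, and its degree is below $d$. By induction on $d$, it is a polynomial of degree below $d$ in the $H_{z,j}$. So $D$ is a polynomial of degree $d$ in the $H_{z,j}$. No smaller degree is possible, since each $H_{z,j}$ is linear in $\mu$.

\medskip
\textit{The rank of $D$.} Up to a term of rank $O(n^{d-1})$, $D$ equals $F_d(\mu_{P,Q})$, which is the sum of $g(p_{i_1},\dots,p_{i_d};q_{i_1},\dots,q_{i_d})$ over all $n^d$ index tuples. The difference $g_c-g$ is a signed sum of $4^d-1$ functions, each obtained from $g$ by freezing at least one argument at $c$. Summed over all tuples, such a function has rank at most $n^{d-1}\operatorname{rank}g$, because its factors on the frozen side involve at most $d-1$ indices.

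We may thus replace $g$ by $g_c$. We may also discard the $O(n^{d-1})$ tuples that contain a repeated index or the index $n$, each of which contributes rank at most $w$. This yields
\begin{equation}\label{split}
D(P\Vert Q)=d!\sum_{I\subseteq\{1,\dots,n-1\},\ |I|=d}g_c(p_I,q_I)+R(P,Q),
\end{equation}
where $R$ has rank $O(n^{d-1})$, uniformly in $c$.

The first term has rank at most $w\binom{n-1}d$. For the reverse inequality, choose $\mathbf p^\lambda$ and $\mathbf q^\lambda$, $1\le\lambda\le w$, so that the matrix $g_1(\mathbf p^\lambda,\mathbf q^{\lambda'})$ is non-singular, and take $c$ small. For each pair $(I,\lambda)$ define $P$ by $p_I=c\,\mathbf p^\lambda$ and $p_i=c$ for the other $i<n$. Define distributions $Q$ likewise. Since $g_c$ vanishes when an argument equals $c$, the resulting submatrix of the first term is block diagonal. It has $\binom{n-1}d$ non-singular blocks of size $w$. Hence $r_n=w\binom{n-1}d+O(n^{d-1})$.

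The divergence of a complexity function is not constant, and $|r_n(\Phi)-r_n(D)|\le1$. The two sections together therefore establish the following.

\begin{theorem}\label{main}
Let $\Phi$ be a complexity function whose divergence $D$ is invariant and Borel measurable. Exactly one of the following holds.

(a) $D$ is a polynomial, the same on all alphabets, in finitely many of the quantities $H_{z,j}$. If $d$ is the least degree of such a polynomial, there is a positive integer $w$ with
\[
r_n(\Phi)=\frac{w}{d!}\,n^d+O(n^{d-1}).
\]

(b) $r_n(\Phi)/n^j\to\infty$ for every $j$, and $\limsup_n r_n(\Phi)^{1/n}\ge2^{1/5}$.
\end{theorem}

Every pair $(d,w)$ occurs, even for monotone divergences. For $D=\sum_{\alpha=2}^{w+1}(T_\alpha)^d$, the function $g_1$ is a combination, with non-zero coefficients, of the $w$ products $\prod_j(p_j^\alpha-1)(q_j^{1-\alpha}-1)$, and so has rank $w$.

Case (b) occurs even with finite rank on every alphabet. With $x_i=p_i/q_i$, take
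\[
D(P\Vert Q)=\sum_{|I|\ge2}\ \prod_{i\in I}q_i\prod_{i,j\in I,\ i<j}(x_i-x_j)^2 .
\]
This is an invariant divergence. It is a Laurent polynomial on each alphabet, so its rank is finite. Its term of highest degree on $\mathcal C_X$ is a multiple of the product of all the masses, so $d_X=|X|$ is unbounded.

Neither hypothesis of the theorem can be dropped. The divergence $\sum(p_i-q_i)^2$ has rank at most $n+2$ and is not invariant. If $\ell$ is an injective non-measurable solution of $\ell(xy)=\ell(x)+\ell(y)$, then $\sum q_i\,\ell(p_i/q_i)^2$ is an invariant divergence of rank at most $3n$ that is not continuous.

\section{The lowest ranks}

From now on no measurability is assumed. Let $\Phi$ be a complexity function with invariant divergence, and suppose that $\liminf r_n(\Phi)/n^2=0$. The implication from \eqref{diff} to \eqref{bound} used no regularity, so \eqref{diff} always fails for $k=2$. Thus each $\phi$ satisfies Jensen's equation. Being non-negative, it is affine \cite{Kuczma}. Hence $F$ is affine on $\mathcal C$, which means that $D=D_f$ for some $f$, with $f(1)=0$.

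\medskip
\textit{The rank in the Csisz\'ar case.} Suppose only that $D=D_f$ on one alphabet with $n\ge3$ letters, where $f$ is arbitrary. Let $w\le\infty$ be the rank of the function $\psi=\psi_f$ defined in \eqref{psi}. We claim that
\begin{equation}\label{lin}
w(n-1)\le r_n(\Phi)\le wn+2 .
\end{equation}
The upper bound holds because $\Phi-\sum_i\psi(p_i,q_i)$ is a function of $P$ plus a function of $Q$.

For the lower bound, take any finite non-singular matrix $\psi(p^\lambda,q^{\lambda'})$ and a small $c$. For $i<n$ and each $\lambda$, choose $P$ with $p_i=cp^\lambda$ and $p_n=c$; this is possible since $n\ge3$. For $j<n$ and each $\lambda'$, choose $Q$ with $q_j=cq^{\lambda'}$ and $q_n=c$. If $\tau_i$ transposes $i$ and $n$, then
\[
\Phi(P\Vert Q)-\Phi(\tau_iP\Vert Q)-\Phi(P\Vert\tau_jQ)+\Phi(\tau_iP\Vert\tau_jQ)=c\,A_{ij}\,\psi(p^\lambda,q^{\lambda'}),
\]
where $A_{ii}=2$ and $A_{ij}=1$ for $i\ne j$. The matrix $A$ is non-singular of size $n-1$, and \eqref{lin} follows.

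\medskip
\textit{The case $w=1$.} By \eqref{eps}, $\psi_f$ determines $f$ up to an affine function. In particular, $w=0$ would make $D$ constant, which is excluded. Suppose that $w=1$, so that $\psi(p,q)=a(p)b(q)$ with $a,b\not\equiv0$ and $a(1)=b(1)=0$. The definition of $\psi$ gives the identity
\[
\psi(sp,q)-\psi(s,q)=s\big(\psi(p,q/s)-\psi(p,1/s)\big).
\]
Hence there is a function $\theta$ with
\[
a(sp)=a(s)+\theta(s)a(p),\qquad b(tq)=b(t)+t\,\theta(1/t)\,b(q).
\]
Computing $a(stp)$ in two ways shows that $\theta$ is multiplicative. As $\theta(1)=1$, it is positive.

By symmetry in $s$ and $p$, the function $a$ is a multiple of $\theta-1$, unless $\theta\equiv1$. In that case $a$ is a solution $\ell$ of $\ell(xy)=\ell(x)+\ell(y)$. Likewise $b(q)$ is a multiple of $q/\theta(q)-1$, unless $\theta(q)\equiv q$, in which case $b$ is such a solution. So $\psi$ is one of
\[
C(\theta(p)-1)\Big(\frac q{\theta(q)}-1\Big),\qquad \ell(p)(q-1),\qquad -(p-1)\ell(q).
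\]
These are the functions $\psi_f$ for $f=C(\theta-1)$, $f=\ell$ and $f(x)=x\ell(x)$, respectively. After removing a multiple of $x-1$, which does not affect $D$, we may assume that $f$ is one of these three.

Regularity now comes from the axiom. For $0<x<1$, the inequality $F\ge0$ at the measure in $\mathcal C$ supported on $\{x,2\}$ reads
\[
f(x)\ge-(1-x)f(2).
\]
On some interval $(1-\eta,1)$, this bounds $\ell$ from below in the last two cases. In the first case it bounds $\theta$ from above if $C<0$, and gives $\theta\ge\frac12$ if $C>0$. An additive function bounded on one side on an interval is linear \cite{Kuczma}. So $\ell$, or $\ln\theta$, is a multiple of $\ln x$. Hence $D$ is a multiple of some $T_\alpha$, and the axiom makes the multiple positive. Conversely, $w=1$ for every $T_\alpha$.

\medskip
\textit{The case $w=2$.} Suppose that $D=D_f$ is monotone and $w=2$. Merging two letters shows that $f$ is convex, and hence continuous. Its dilates span a finite-dimensional space, so it is smooth. By \eqref{mixed}, and because $\psi$ is recovered from $\partial_p\partial_q\psi$ by integration, $w$ is the dimension of the span of the dilates of $f''$.

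Thus $f''$ solves an Euler equation of order two and none of order one. It has one of the forms
\[
Cx^{\alpha-2}+C'x^{\beta-2},\qquad x^{\alpha-2}(C+C'\ln x),\qquad Cx^{\alpha-2}\cos(\beta\ln x+C'),
\]
with parameters for which it is not a multiple of a single power. It is non-negative only in the first case, with $C,C'>0$. The generator of $T_\alpha$ has second derivative $x^{\alpha-2}$, so $D=CT_\alpha+C'T_\beta$. Conversely, every such sum has $w\le2$.

Combining these cases with \eqref{lin}, we arrive at our second result.

\begin{theorem}\label{low}
Let $\Phi$ be a complexity function with invariant divergence $D$. No regularity is assumed.

(i) If $\liminf r_n(\Phi)/n^2=0$, then $D$ has Csisz\'ar form and $r_n(\Phi)=wn+O(1)$ for a positive integer $w$.

(ii) $\liminf r_n(\Phi)/n<2$ if and only if $D=CT_\alpha$ with $C>0$ and $\alpha\in\mathbb R$.

(iii) If $D$ is monotone, then $\liminf r_n(\Phi)/n<3$ if and only if $D=CT_\alpha+C'T_\beta$ with $C>0$, $C'\ge0$ and $\alpha,\beta\in\mathbb R$.

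Moreover, if $\Phi$ is given only on one alphabet with $n\ge3$ letters, $D$ has Csisz\'ar form and $r_n(\Phi)<2(n-1)$, then $D=CT_\alpha$ with $C>0$.
\end{theorem}

As $n<2(n-1)$ for $n\ge3$, the last statement applies to any factorization $\sum_i\xi(p_i)\zeta(q_i)$ of a complexity function considered in \cite{T05}. Three letters suffice, and neither analyticity nor convexity is needed. The normalization of $f$ used there, with continuity at $0$, selects $\alpha>0$ and $f(x)=(x^\alpha-x)/(\alpha-1)$, or $f(x)=x\ln x$ for $\alpha=1$. This gives back Tsallis entropy.

The two-parameter generators $(x^{1+\beta}-x^{1+\alpha})/(\beta-\alpha)$, $-1<\alpha<0<\beta$, which also appear in \cite{T05}, have $w=2$. They belong to the next level, and they show that the constant $2$ in (ii) is sharp. The constant $3$ in (iii) is sharp as well, since $f''(x)=2+\cos(\ln x)$ gives $w=3$.

Without the Csisz\'ar form, one alphabet does not suffice. Fix $n\ge5$, and choose $P_0,Q_0\in\Gamma_n$ such that the $n^2$ ratios of an entry of $P_0$ to an entry of $Q_0$ are distinct. Let $a,b\ge0$ be non-zero smooth symmetric functions, supported close to the permutations of $P_0$ and of $Q_0$, respectively. Then $a(P)b(Q)$ vanishes whenever two likelihood ratios coincide, and so it depends only on $\mu_{P,Q}$. The divergence $T_2+a(P)b(Q)$ has rank at most $n+2<2(n-1)$. It agrees with $T_2$ near the diagonal but not everywhere, so it is not a multiple of any $T_\alpha$.

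\section{Conclusions}

Under invariance, the separation of system and observer constrains a measurable divergence as soon as the number of product terms grows subexponentially. The divergence must then be a polynomial in Hellinger integrals and their derivatives, and the growth is governed by two integers. The sum over letters, the generator and its analyticity, all assumed in \cite{T05}, follow at the lowest level, where only the Tsallis divergences remain.

Changing the entropy changes the rank by at most one, so our results determine the divergence. To single out an entropy one needs a further link between the two, such as the common generator of \cite{T05}. We do not know the best growth rate in Theorem~\ref{main}(b), nor a description of all divergences in that case whose rank is finite on every alphabet.

\end{document}
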